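\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,body={15.6cm,23cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of entropic repulsion\\ for Gaussian interfaces in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\varphi$ be the centred Gaussian field on $\Z^d$, $d>2k$, whose inverse covariance is $\sum_{j=k}^Kq_j(-\Delta)^j$. By results of Sakagawa and Kurt, the logarithm of the probability that $\varphi\geq0$ on a box of size $N$ is asymptotic to an explicit multiple of $N^{d-2k}\log N$. We give a short proof of both bounds. The upper bound follows from one tangent line to the logarithm of the normal distribution function and one Gaussian Laplace transform. No positivity of correlations is assumed. The same estimate yields the height of the conditioned field.

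\medskip\noindent
Keywords: Hard Wall, Entropic Repulsion, Membrane Model, Capacity.
\end{abstract}

\section{Introduction and results}

A random interface which may not cross a wall retreats from it, since only at a distance can it fluctuate freely. This effect is called entropic repulsion (see \cite{LM}). Its study starts from the probability that all heights in a large box are nonnegative. For the lattice free field in $d\geq3$, the logarithmic asymptotics of this probability were found in \cite{BDZ}. For interactions given by a polynomial in the Laplacian, such as the membrane model, Sakagawa \cite{Sak} proved the sharp lower bound and Kurt \cite{Kurt} the matching upper bound. The purpose of this note is to prove their theorem in a simpler way.

Let $\Delta u(x)=\frac1{2d}\sum_{|y-x|=1}(u(y)-u(x))$ on $\Z^d$, and let $q(r)=\sum_{j=k}^Kq_jr^j$ be a real polynomial with $k\geq1$ and $q_k\neq0$. Our standing assumptions are
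\begin{itemize}
\item[(a)] $d\geq 2k+1$,
\item[(b)] $q(r)>0$ for $0<r\leq2$.
\end{itemize}
The operator $J=q(-\Delta)$ has symbol $\hat J(\theta)=q(1-\frac1d\sum_i\cos\theta_i)$ on $T=[-\pi,\pi]^d$. Put $\kappa=q_k/(2d)^k$. By (b), the polynomial $q(r)/r^k$ is positive on $[0,2]$. Hence, for some $c>0$,
\begin{equation}\label{symbol}
\hat J(\theta)\geq c|\theta|^{2k}\ \text{ on }T,\qquad \hat J(\theta)\sim\kappa|\theta|^{2k}\ \text{ as }\theta\to0 .
\end{equation}
By (a), $1/\hat J$ is integrable. Under $P$, let $\varphi=\{\varphi_x\}_{x\in\Z^d}$ be the centred Gaussian field with covariance
\[
G(x,y)=J^{-1}(x,y)=\frac1{(2\pi)^d}\int_T\frac{e^{i\theta\cdot(x-y)}}{\hat J(\theta)}\,d\theta ,
\]
and write $G_0=G(0,0)$. With $V=[-1,1]^d$ and $V_N=NV\cap\Z^d$, the hard wall event is
\[
\Omega_N^+=\{\varphi_x\geq0\text{ for all }x\in V_N\}.
\]

Let $H$ be the real Hilbert space obtained by completing $C_c^\infty(\R^d)$ in the norm
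\[
\|h\|^2=\kappa\int_{\R^d}|\nabla^kh|^2\,dx=\frac{\kappa}{(2\pi)^d}\int_{\R^d}|\xi|^{2k}|\hat h(\xi)|^2\,d\xi .
\]
By Sobolev's inequality, $H$ embeds continuously in $L^{2d/(d-2k)}(\R^d)$. The capacity of order $k$ is
\begin{equation}\label{cap}
C_k(V)=\inf\Big\{\frac1{(2d)^k}\int_{\R^d}|\nabla^kh|^2\,dx:\ h\in H,\ h\geq1\text{ a.e.\ on }V\Big\}.
\end{equation}
Proposition \ref{dual} shows that there is a unique minimiser $h_*$. It also shows that the infimum is the same over $C_c^\infty(\R^d)$, and therefore over the usual Sobolev space $H^k(\R^d)$.

\begin{theorem}\label{main}
Under (a) and (b),
\[
\lim_{N\to\infty}\frac{\log P(\Omega_N^+)}{N^{d-2k}\log N}=-2k\,q_k\,G_0\,C_k(V).
\]
\end{theorem}

This is Theorem 1.1 of \cite{Kurt}, without its third assumption, which makes the correlations nonnegative. The upper bound in \cite{Kurt} follows a strategy from \cite{BG}. It uses two nested grids and a family of exceptional events, which count the conditional means that are too low on each of several scales. The lower bound and the pointwise asymptotics of $G$ are taken from \cite{Sak}.

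Feldheim, Feldheim and Muirhead \cite{FFM} recently treated a much larger class of stationary fields, with balls in place of boxes, and they already dispense with nonnegative correlations. Their upper bound controls the infimum of a high-frequency field on mesoscopic balls, bounds the oscillation of the low-frequency field, and compares capacities after smoothing. For the free field, Li and Shi \cite{LS} analyse a wall at the critical depth, using Poisson approximation in mesoscopic boxes and a large deviation principle.

Our proof needs no exceptional events, no intermediate scale and no pointwise estimate of $G$. Instead of showing that the field must be high, we bound a conditional probability of $\Omega_N^+$ by the exponential of a \emph{linear} functional. This bound holds for every configuration (Lemma \ref{key}), so it can simply be integrated.

The ingredients have precedents. Splitting off a field of finite range is a standard device (see \cite{BGM}); for the free field our splitting is the lazy random walk expansion used in \cite{DGRS}. Log-concavity of the normal distribution function was applied to persistence, through Jensen's inequality, in \cite[Proposition 3.1]{FF}. It was combined with an average over shifts in \cite{FFN}, where it gives the order of the decay in one dimension. Our observation is that its tangent line form, with slopes varying from site to site, gives the sharp constant at once. The lower bound combines the classical Cameron--Martin estimate for a shifted symmetric set with the Khatri--\v Sid\'ak inequality; the Gaussian correlation inequality plays the corresponding role in \cite{FFM}. Section \ref{analysis} consists of standard Fourier and Hilbert space arguments, which we give in full.

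The method also determines the height. For $z\in V_N$, let $\overline\varphi_{N,\varepsilon}(z)$ be the mean of $\varphi$ over $V_{N,\varepsilon}(z)=V_N\cap(z+\varepsilon NV)$. For $y\in V$, let $\overline h_\varepsilon(y)$ be the mean of $h_*$ over $V\cap(y+\varepsilon V)$.

\begin{theorem}\label{height}
For all $\varepsilon,\eta>0$,
\begin{equation}\label{profile}
\lim_{N\to\infty}\sup_{z\in V_N}P\left(\left|\frac{\overline\varphi_{N,\varepsilon}(z)}{\sqrt{\log N}}-\sqrt{4kG_0}\;\overline h_\varepsilon\Big(\frac zN\Big)\right|\geq\eta\ \Bigg|\ \Omega_N^+\right)=0 .
\end{equation}
If $k=1$, then $\overline h_\varepsilon=1$ on $V$. If $k\geq2$, then $\overline h_\varepsilon>1$ on $V$.
\end{theorem}

Theorem 1.2 of \cite{Kurt} is stated with $1$ in place of $\overline h_\varepsilon$. We thus recover it for $k=1$, while for $k\geq2$ it has to be corrected as above. The analogue of (\ref{profile}) for balls, including the fact that the profile need not be flat, is due to \cite{FFM}. Theorem \ref{main} does not depend on Theorem \ref{height}.

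\section{Proof of Theorem \ref{main}}\label{proofmain}

We bound $P(\Omega_N^+)$ from above by means of a test density $f$, and from below by means of a test profile $h$. The two deterministic results of Section \ref{analysis} show that the bounds match. Set
\[
a_N=\sqrt{4kG_0\log N},\qquad v_N=a_N^2N^{d-2k},\qquad \cC=q_kC_k(V)=\|h_*\|^2 .
\]
The claim is that $v_N^{-1}\log P(\Omega_N^+)\to-\cC/2$.

We write $\langle u,w\rangle=\sum_{x\in\Z^d}u_xw_x$, and $(\cdot,\cdot)$ for the inner product of $H$. For bounded measurable $f$ vanishing outside $V$, the potential $Uf\in H$ is defined by $(Uf,h)=\int fh$ for all $h\in H$. Let $\cF$ be the cone of nonnegative continuous functions on $\R^d$ which vanish outside $V$.

\medskip\noindent
\emph{The upper bound.} Fix $0<\beta<1$. Let $M=\max\hat J$ and $b=1-\hat J/M$, so that $0\leq b\leq1$. For $n\geq1$,
\[
\frac1{\hat J}=\frac1M\sum_{j=0}^{n-1}b^j+\frac{b^n}{\hat J}.
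\]
Both terms are nonnegative, even and integrable. We may therefore realise $\varphi$ as $\zeta+\psi$, where $\zeta$ and $\psi$ are independent centred stationary Gaussian fields having the first and the second term as spectral densities. By monotone convergence, $\sigma^2=\var\zeta_0$ tends to $G_0$ as $n\to\infty$. Fix $n$ with $\sigma^2>\beta^2G_0$.

The first term is a trigonometric polynomial of degree less than $L=nK$. Hence the $\zeta_x$ are independent when $x$ ranges over a coset of $L\Z^d$. Put $p(t)=P(\zeta_0+t\geq0)$.

\begin{lemma}\label{key}
Let $a\in\R$. If $\lambda:\Z^d\to\R$ vanishes outside $V_N$ and $0\leq L^d\lambda_x\leq p'(a)$ for all $x$, then
\[
P(\Omega_N^+\mid\psi)\leq\exp\langle\lambda,\psi-a\rangle .
\]
\end{lemma}

\begin{proof}
The function $\log p$ is concave, because $p(t)/p'(t)=\int_0^\infty e^{(2ts-s^2)/2\sigma^2}ds$ is increasing. We claim that
\[
\log p(t)\leq\ell\,(t-a)\qquad\text{for all }t\in\R\text{ and }0\leq\ell\leq p'(a).
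\]
For $t\geq a$ this holds since $p\leq1$. For $t<a$ use the tangent to $\log p$ at $a$: its value at $a$ is negative, and its slope is $p'(a)/p(a)\geq\ell$. For each coset $A$ of $L\Z^d$, independence now gives
\[
P(\Omega_N^+\mid\psi)\leq\prod_{x\in A\cap V_N}p(\psi_x)\leq\exp\Big(L^d\sum_{x\in A}\lambda_x(\psi_x-a)\Big).
\]
Take the geometric mean over the $L^d$ cosets.
\end{proof}

Fix $f\in\cF$ and choose
\begin{equation}\label{choice}
a=\beta a_N,\qquad\lambda_x=a_NN^{-2k}f(x/N).
\end{equation}
Since $p'(a)=(2\pi\sigma^2)^{-1/2}N^{-2k\beta^2G_0/\sigma^2}$ and $\beta^2G_0<\sigma^2$, we have $\max_x\lambda_x=o(p'(a))$. So the lemma applies for large $N$. Taking expectations and using $\var\langle\lambda,\psi\rangle\leq\var\langle\lambda,\varphi\rangle$, we get
\[
\log P(\Omega_N^+)\leq\frac12\langle\lambda,G\lambda\rangle-\beta a_N\sum_x\lambda_x
=v_N\Big(\frac12\|Uf\|^2-\beta\int f+o(1)\Big),
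\]
where the last step is Lemma \ref{scaling}(ii). By Proposition \ref{dual}(i), $f$ can be chosen with both $\|Uf\|^2$ and $\int f$ arbitrarily close to $\cC$. Letting $\beta\uparrow1$, we obtain $\limsup v_N^{-1}\log P(\Omega_N^+)\leq-\cC/2$.

\medskip\noindent
\emph{The lower bound.} The Khatri--\v Sid\'ak inequality \cite{Kha,Sid} states that
$P(\max_i|X_i|\leq a)\geq\prod_iP(|X_i|\leq a)$ for every finite centred Gaussian vector $(X_i)$ and every $a>0$. Since $P(|\varphi_0|>a_N)\leq e^{-a_N^2/2G_0}=N^{-2k}$, the symmetric event $S=\{\max_{x\in V_N}|\varphi_x|\leq a_N\}$ satisfies
\[
P(S)\geq(1-N^{-2k})^{|V_N|}=e^{-o(v_N)} .
\]
Take $h\in C_c^\infty(\R^d)$ with $h\geq1$ on $V$, and put $u_x=a_Nh(x/N)$. The finite sum $Y=\langle Ju,\varphi\rangle$ has $\cov(Y,\varphi_x)=u_x$ and $\var Y=\langle u,Ju\rangle$. Thus the law of $\varphi-u$ has density $e^{-Y-\langle u,Ju\rangle/2}$ with respect to that of $\varphi$. By symmetry, $E(e^{-Y}1_S)=E(1_S\cosh Y)\geq P(S)$. As $u\geq a_N$ on $V_N$, it follows that
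\[
P(\Omega_N^+)\geq P(\varphi-u\in S)\geq e^{-\langle u,Ju\rangle/2}P(S)=\exp\Big(-\frac{v_N}2\big(\|h\|^2+o(1)\big)\Big),
\]
where the last step is Lemma \ref{scaling}(i). By Proposition \ref{dual}(ii), $\|h\|^2$ can be taken arbitrarily close to $\cC$. This proves Theorem \ref{main}. \qed

\section{Proof of the height estimate}

We add one more linear term to the exponent in the upper bound. Say that functions $g_N:\Z^d\to\R$ \emph{approximate} $g$ if they are uniformly bounded, $g_N$ vanishes outside $V_N$, and $g_N(\lfloor Ny\rfloor)\to g(y)$ for almost every $y\in\R^d$.

\begin{proposition}\label{tilt}
If $g_N$ approximates $g$ and $s>\int gh_*$, then the events $B_N=\{N^{-d}\langle g_N,\varphi\rangle\geq sa_N\}$ satisfy $P(B_N\mid\Omega_N^+)\to0$.
\end{proposition}

\begin{proof}
Keep $\beta,\zeta,\psi,f$ and the choice (\ref{choice}) from Section \ref{proofmain}. For $t>0$ put $\mu=ta_NN^{-2k}g_N$, so that $B_N=\{\langle\mu,\varphi\rangle\geq tsv_N\}$. The spectral density of $\zeta$ is bounded, whence $\var\langle\mu,\zeta\rangle=O(\langle\mu,\mu\rangle)=o(v_N)$. Markov's inequality, and Lemma \ref{key} with $2\lambda$, give for large $N$
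\[
P(B_N\mid\psi)\leq e^{2\langle\mu,\psi\rangle-2tsv_N+o(v_N)},\qquad
P(\Omega_N^+\mid\psi)\leq e^{2\langle\lambda,\psi-\beta a_N\rangle},
\]
with a deterministic error term. The geometric mean of these bounds dominates $P(B_N\cap\Omega_N^+\mid\psi)$. Integrating as before,
\[
\limsup_{N\to\infty}\frac{\log P(B_N\cap\Omega_N^+)}{v_N}\leq\frac12\|Uf+tUg\|^2-\beta\int f-ts .
\]
Let $\beta\uparrow1$, and let $f$ run through the sequence of Proposition \ref{dual}(i). The right side tends to
\[
-\frac{\cC}2-t\Big(s-\int gh_*\Big)+\frac{t^2}2\|Ug\|^2 ,
\]
which is less than $-\cC/2$ for small $t$. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{height}]
Since $V$ is compact and $\overline h_\varepsilon$ is continuous, it suffices to consider points $z_N\in V_N$ with $z_N/N\to y$. The functions $g_N=N^d1_{V_{N,\varepsilon}(z_N)}/|V_{N,\varepsilon}(z_N)|$ approximate the normalised indicator of $V\cap(y+\varepsilon V)$. Proposition \ref{tilt}, applied to $g_N$ and to $-g_N$, gives (\ref{profile}).

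If $k=1$, then $\min(h_*,1)$ is also a minimiser in (\ref{cap}). By uniqueness, $h_*=1$ a.e.\ on $V$.

Let $k\geq2$, and denote the Laplacian of $\R^d$ by $\Delta_c$. For $f\in\cF$, the Fourier transform of $-\Delta_cUf$ is $\hat f(\xi)/(\kappa|\xi|^{2k-2})$, by (\ref{fourier}) below. As $0<2k-2<d$, this function is a positive multiple of the Riesz potential $|\cdot|^{2k-2-d}*f$ (see \cite[Chapter V, \S1]{Stein}). Hence $-\Delta_cUf\geq c'\int f$ on $V$, with $c'>0$ independent of $f$. By Proposition \ref{dual}(i), $-\Delta_ch_*\geq c'\|h_*\|^2>0$ as a distribution in the interior of $V$. So there is no nonempty open subset of $V$ on which $h_*=1$ a.e. Since $h_*\geq1$ a.e.\ on $V$, we conclude that $\overline h_\varepsilon>1$.
\end{proof}

\section{Scaling of the energies and the capacity}\label{analysis}

It remains to prove the two deterministic facts used above. The definition of $Uf$ gives $\kappa(-\Delta_c)^kUf=f$, where $\Delta_c$ is the Laplacian of $\R^d$. Thus
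\begin{equation}\label{fourier}
\widehat{Uf}(\xi)=\frac{\hat f(\xi)}{\kappa|\xi|^{2k}},\qquad
\|Uf\|^2=\frac1{(2\pi)^d}\int_{\R^d}\frac{|\hat f(\xi)|^2}{\kappa|\xi|^{2k}}\,d\xi .
\end{equation}

\begin{lemma}\label{scaling}
(i) If $h\in C_c^\infty(\R^d)$ and $h_N(x)=h(x/N)$, then $N^{2k-d}\langle h_N,Jh_N\rangle\to\|h\|^2$.

(ii) Let $f_N:\Z^d\to\R$ be uniformly bounded and vanish outside $V_N$, and suppose that $f_N(\lfloor Ny\rfloor)\to f(y)$ for almost every $y$. Then $N^{-2k-d}\langle f_N,Gf_N\rangle\to\|Uf\|^2$.
\end{lemma}

\begin{proof}
(i) By Taylor's formula, $N^{2k}Jh_N(x)=\kappa((-\Delta_c)^kh)(x/N)+o(1)$ uniformly in $x$. The resulting Riemann sum converges to $\kappa\int h(-\Delta_c)^kh=\|h\|^2$.

(ii) Put $F_N(\xi)=N^{-d}\sum_xf_N(x)e^{-i\xi\cdot x/N}$. Substituting $\theta=\xi/N$ in the definition of $G$, we find
\[
N^{-2k-d}\langle f_N,Gf_N\rangle=\frac1{(2\pi)^d}\int_{NT}\frac{|F_N(\xi)|^2}{N^{2k}\hat J(\xi/N)}\,d\xi .
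\]
The $F_N$ are uniformly bounded and tend to $\hat f$ pointwise. By (\ref{symbol}) and dominated convergence, the integral over $|\xi|\leq R$ tends to the corresponding part of (\ref{fourier}). By (\ref{symbol}) and Parseval's identity, the rest is at most $c^{-1}R^{-2k}N^{-d}\langle f_N,f_N\rangle=O(R^{-2k})$, uniformly in $N$. Let $R\to\infty$.
\end{proof}

\begin{proposition}\label{dual}
(i) Problem (\ref{cap}) has a unique minimiser $h_*$. There are $f^{(m)}\in\cF$ with $Uf^{(m)}\to h_*$ in $H$ and $\int f^{(m)}\to\|h_*\|^2$.

(ii) The infimum in (\ref{cap}) does not change if $h$ is restricted to $C_c^\infty(\R^d)$.
\end{proposition}

\begin{proof}
(i) Fix $h_0\in C_c^\infty(\R^d)$ equal to $1$ on $V$, so that $(Uf,h_0)=\int f$ for $f\in\cF$. Define $h_*$ as the point nearest to $h_0$ in the closed convex cone $\overline{U\cF}\subset H$, and choose $f^{(m)}\in\cF$ with $Uf^{(m)}\to h_*$. The cone contains $h_*+tUf$ and $th_*$ for $t\geq0$, so
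\[
(h_*-h_0,Uf)\geq0\quad\text{for all }f\in\cF,\qquad(h_*-h_0,h_*)=0 .
\]
The first relation reads $\int f(h_*-1)\geq0$, so $h_*\geq1$ a.e.\ on $V$. The second gives $\int f^{(m)}\to(h_*,h_0)=\|h_*\|^2$. If $h\in H$ and $h\geq1$ a.e.\ on $V$, then $(h_*,h)=\lim\int f^{(m)}h\geq\|h_*\|^2$. Therefore $\|h\|^2\geq\|h_*\|^2+\|h-h_*\|^2$, and $h_*$ is the unique minimiser.

(ii) Let $r>1$ and $w=h_*(\cdot/r)$. Let $\chi$ be a smooth probability density supported in $(r-1)V$, so that $\chi*w\geq1$ on $V$. Take $w_m\in C_c^\infty(\R^d)$ with $w_m\to w$ in $H$. By the Sobolev and H\"older inequalities, $\chi*w_m\to\chi*w$ uniformly. For large $m$, the function $r\chi*w_m\in C_c^\infty(\R^d)$ is thus at least $1$ on $V$, and
\[
\|r\chi*w_m\|^2\leq r^2\|w_m\|^2\longrightarrow r^{d-2k+2}\|h_*\|^2 .
\]
Let $r\downarrow1$.
\end{proof}

\end{document}
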